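\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rnd}{\mathrm{rnd}}

\title{Robust Set Reconciliation: A Short Proof via Path Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob each hold $n$ points, and apart from $k$ outliers per side their
sets are close in earth mover's distance. Mitzenmacher and Morgan showed that
one message, roughly as long as a description of $k$ points, lets Bob recover
Alice's set to within $O(\log n)$ times that distance. We give a short,
elementary proof of their theorem, for their protocol and with their bounds on
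communication, time, approximation and success probability. A count of paths,
which sums as a geometric series, replaces the branching process analysis of
noisy Invertible Bloom Lookup Tables. A bound on the diameter of hash buckets
replaces the case analysis of conditional collision probabilities.
\end{abstract}

\section{Introduction}

\paragraph{Robust set reconciliation.}
Two parties whose sets differ in few elements can synchronize them at a cost
governed by the number of differences. This is of no help when the elements are
noisy measurements, since then every element may differ slightly. In robust set
reconciliation \cite{chen} the elements are points of a metric space, and Bob
only has to finish with a set near Alice's.

\paragraph{Earth Mover's Distance model.}
Let Alice and Bob hold $n$-point sets $S_A$ and $S_B$ in $[\Delta]^d$. The
benchmark is $\EMD_k(S_A,S_B)$, the cost of the cheapest matching that leaves
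out $k$ points on each side. The main theorem of Mitzenmacher and Morgan
\cite[Theorem 3.4]{mm} gives a one-message protocol with $\tilde O(kd)$ bits
whose output is within $O(\log n)\cdot\EMD_k(S_A,S_B)$ of $S_A$. Alice groups
her points into buckets at several levels of resolution and stores each level
in an Invertible Bloom Lookup Table (IBLT). Bob subtracts his own points and
decodes the finest table he can. An analysis must bound the cost of matching
points inside buckets, and the noise that these matched points spread through
the table as it is decoded.

\paragraph{Matching inside buckets.}
The proof in \cite{mm} divides the matching cost into three cases, each with an
entropy estimate, and needs two lemmas on the probability that points collide
given that other points do not. We use no such conditioning. A union bound
limits the diameter of every bucket, and a maximal inequality limits the number
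of optimal pairs that are split between buckets. The first bound shrinks with
the level at the rate at which the second grows. Both hold at all levels at
once, so they also hold at the level Bob selects.

\paragraph{Error propagation.}
The longest part of \cite{mm} concerns the noise. It uses the component
structure of sparse random hypergraphs, a comparison with a Poisson branching
process, the doubly exponential progress of breadth-first peeling, and the sizes
of conditioned Galton--Watson trees. We use none of these. If each key has $q$
cells, noise that reaches a key through one cell can only move on through the
other $q-1$. At the table size of \cite{mm}, the expected number of routes of
length $l$ is therefore at most $(1-1/q)^{l-1}$. Summing over $l$, noise is
amplified by at most $q$ in expectation, in any norm and any peeling order.

\paragraph{Scope.}
The proof covers every $k\ge1$ and every $\ell_u$ norm, including the randomized
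rounding done by the decoder. The only result we quote is the running time of
the Hungarian method. The Gap Guarantee model, a separate problem studied in
\cite{mm}, is not treated here.

\subsection{Related Work}

Exact reconciliation can be done algebraically \cite{mtz} or with IBLTs
\cite{gm}. Chen et al.\ \cite{chen} posed the robust problem and obtained an
$O(d)$ approximation. The closest work is \cite{mm}, which contains the only
earlier proof of the theorem that we know of. From it we take the protocol, the
bound on the expected number of split pairs, and the plan of comparing Bob's
output to an in-bucket matching through the triangle inequality.

Noisy peeling also arises in sparse recovery. Price \cite{price} bounds the
error of a related decoder by a sum over paths in a dependency graph, and our
Lemma~\ref{lem:noise} starts in the same way. He then controls the sum using the
fact that components are trees or unicyclic. Fischer and Nakos \cite{fn} rely on
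that structure too, for a weighted peeling process. Walzer \cite{walzer} counts
dependency paths at densities up to the peeling threshold in order to analyze
cuckoo hashing. What we observe is that for the tables of \cite{mm} the usual
first moment count for subcritical random graphs is enough, with no information
about components.

The other tools are standard. The union bound in Lemma~\ref{lem:stuck} is the
usual one for IBLTs \cite{gm}, with explicit constants. Diameter bounds like
Lemma~\ref{lem:diam} are familiar from locality sensitive hashing \cite{im} and
from embeddings of the earth mover's distance \cite{aik}. Lemma~\ref{lem:split}
applies the maximal inequality of ergodic theory \cite{wiener}, whose classical
covering proof we include.

\section{Preliminaries / Techniques Used}

Points lie in $U=[\Delta]^d$, where $[\Delta]=\{0,\dots,\Delta\}$, and
$\|\cdot\|$ is the $\ell_u$ norm for some $1\le u\le\infty$. Point sets may have
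repeated elements, and $1\le k\le n$. As in \cite{mm}, random choices are
public, and time is measured on a word RAM in which a coordinate, an address or
a distance takes $O(1)$ words. Logarithms of $n$, $\Delta n$ and $D_2/D_1$ in
asymptotic bounds are taken to be at least $1$.

\subsection{Locality Sensitive Hash Functions}

\begin{definition}[MLSH \cite{mm}]
Let $r>0$ and $0<p,\alpha<1$. A distribution $\mathcal H$ over functions on $U$
is a \emph{multi-scale locality sensitive hash} family with parameters
$(r,p,\alpha)$ if $\Pr_{g\sim\mathcal H}[g(x)=g(y)]$ is at most
$p^{\alpha\|x-y\|}$ for all $x,y\in U$, and is at least $p^{\|x-y\|}$ whenever
$\|x-y\|\le r$.
\end{definition}

\subsection{Invertible Bloom Lookup Tables}

We recall the Robust IBLT (RIBLT) of \cite{mm}, in its partitioned form. Fix a
constant $q\ge3$. The table has $4q^2k$ cells, arranged in $q$ subtables of
$4qk$ cells. Keys are $\beta$-bit integers. Each key $\kappa$ is given one cell
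in every subtable and a $\beta$-bit checksum $\sigma(\kappa)$, all uniformly and
independently. A cell stores four sums $(C,K,S,V)$. Inserting a pair
$(\kappa,x)$ with $x\in U$ adds $(1,\kappa,\sigma(\kappa),x)$ to the $q$ cells
of $\kappa$, and deleting the pair subtracts it.

A cell can be \emph{peeled} if $C\neq0$, the ratio $\kappa=K/C$ is a $\beta$-bit
integer, and $S=C\sigma(\kappa)$.\footnote{The test as printed in \cite{mm} asks
for $V$ to be divisible by $C$. We read this as a misprint for $S$, since the
next step there rounds $V/C$.} Peeling subtracts the contents of that cell from
all $q$ cells of $\kappa$ and outputs $|C|$ independent samples of $\rnd(V/C)$.
They belong to the inserting party if $C>0$ and to the deleting party otherwise.
Here $\rnd$ clips each coordinate to $[0,\Delta]$, and then rounds it up with
probability equal to its fractional part and down otherwise. Cells are peeled
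in first-come first-served order, and the table \emph{decodes} if all the $C$,
$K$ and $S$ fields reach zero.

For a key $\kappa$, let $c_\kappa$ be its number of insertions minus its number
of deletions, and let $v_\kappa$ be the corresponding signed sum of points. Call
$\kappa$ \emph{balanced} if $c_\kappa=0$. A balanced key cancels from every
field except $V$, where it leaves the noise $v_\kappa$. The checksums serve to
imitate the \emph{ideal decoder}, which peels a cell when it holds exactly one
unpeeled unbalanced key, and succeeds when all unbalanced keys are peeled.

\section{Earth Mover's Distance}

\begin{definition}
For point sets $X,Y$ of equal size, $\EMD(X,Y)$ is the least total length of a
perfect matching between them, and $\EMD_k(X,Y)$ is the least total length of a
matching with $|X|-k$ pairs.
\end{definition}

We write $\OPT=\EMD_k(S_A,S_B)$. The protocol is given lower and upper estimates
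$D_1\le D_2$ for $\OPT$. A nonzero $\OPT$ lies in $[1,nd\Delta]$, so we take the
estimates in that range. It is also given a bound $M$ on all distances between
$S_A$ and $S_B$, and an MLSH family with $r\ge\min(M,D_2)$ and
$p\ge e^{-k/(24D_2)}$. Set
\[
L=\lceil\log_2(D_2/D_1)\rceil+1,\qquad
s_i=\left\lfloor\frac{2^{i-4}k}{D_2\ln(1/p)}\right\rfloor,\qquad
\lambda_i=s_i\ln(1/p)\qquad(1\le i\le L).
\]
The condition on $p$ gives $s_1\ge3$, and hence
\begin{equation}\label{eq:levels}
\frac{k}{16D_2}\le\lambda_1\le\frac{k}{8D_2},\qquad
\lambda_i\le\lambda_{i+1}\le3\lambda_i,\qquad
\lambda_L\ge\frac{k}{16D_1}.
\end{equation}
Keys and checksums have $\beta=\Theta(\log(nL))$ bits.\footnote{This is the
$\Theta(\log n)$ of \cite{mm} unless the number of levels is superpolynomial in
$n$. The extra $\log L$ pays for a union bound over the levels and does not
change the stated costs.}

\begin{algorithm}[h]
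\caption{The EMD protocol of Mitzenmacher and Morgan}\label{alg}
\begin{itemize}
\item The parties share independent $g_1,\dots,g_{s_L}\sim\mathcal H$ and a
pairwise independent hash function $h$ with $\beta$-bit values. Let
$\mathrm{key}_i(x)=h(g_1(x),\dots,g_{s_i}(x))$.
\item For each $i\le L$, Alice sends an RIBLT $T_i$ containing
$(\mathrm{key}_i(a),a)$ for all $a\in S_A$.
\item For each $i\le L$, Bob deletes $(\mathrm{key}_i(b),b)$ from $T_i$ for all
$b\in S_B$.
\item Bob takes the highest level whose table decodes with at most $2k$ outputs
per party, and reports failure if there is none. Call Alice's outputs $X_A$ and
his own $X_B$.
\item Bob chooses $Y_B\subseteq S_B$ of size $|X_B|$ minimizing $\EMD(X_B,Y_B)$,
and returns $S_B'=(S_B\setminus Y_B)\cup X_A$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:main}
Suppose a function from $\mathcal H$ can be evaluated in time $t$. The message
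in Algorithm~\ref{alg} has $O(kd\log(\Delta n)\log(D_2/D_1))$ bits, and the
running time is
\[
O\bigl(tnk/(D_1\log(1/p))+dn\log(D_2/D_1)+dnk+nk^2\bigr).
\]
\begin{enumerate}
\item[(a)] If $\OPT\le D_2$, failure is reported with probability at most $1/8$.
\item[(b)] If $\OPT\ge D_1$, then with probability at least $13/16$ either
failure is reported or
\begin{equation}\label{eq:goal}
\EMD(S_A,S_B')\le O(\alpha^{-1}\log n)\cdot\OPT.
\end{equation}
\end{enumerate}
In particular, when $D_1\le\OPT\le D_2$, as is assumed in \cite{mm},
\eqref{eq:goal} holds with probability at least $3/4$ conditioned on no failure
being reported.
\end{theorem}

As an example, take the Hamming cube with $D_1=1$, $D_2=nd$, $M=d+1$ and
$w=48nd/k$. Let $g$ read a random coordinate with probability $d/w$ and be
constant otherwise. Points at distance $x$ collide with probability $1-x/w$, so
this family has parameters $(w/2,e^{-2/w},1/2)$. The theorem gives an
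$O(\log n)$ approximation with $O(kd\log n\log(nd))$ bits.

The rest of this section proves the theorem. The lemmas are stated where they
are needed and proved in Appendices~\ref{app:buckets} and~\ref{app:tables}.

\paragraph{Communication and time.}
There are $L$ tables of $O(k)$ cells, and a cell takes
$O(\beta+d\log(\Delta n))=O(d\log(\Delta n))$ bits. Since $\sum_is_i=O(s_L)$,
all keys are computed in time $O(tns_L)$, and $s_L\le k/(4D_1\ln(1/p))$. Filling
the tables takes time $O(dnL)$. So does decoding, as Bob can abandon a table
once it would produce more than $4k$ outputs. The distances from $X_B$ to $S_B$
take time $O(dnk)$. The Hungarian method \cite{kuhn} then finds a cheapest
matching of these at most $2k$ points into $n$ points in time $O(nk^2)$.

\paragraph{Buckets.}
A \emph{bucket} at level $i$ is a class of points of $S_A\cup S_B$ that agree on
$g_1,\dots,g_{s_i}$. In the \emph{ideal protocol}, different buckets of a level
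have different keys and Bob uses the ideal decoder.

\begin{lemma}\label{lem:ideal}
If the constant in $\beta$ is large enough, Algorithm~\ref{alg} can be coupled
to agree with the ideal protocol except with probability $1/(144k)$.
\end{lemma}

We analyze the ideal protocol, identify buckets with their keys, and add this
error term at the end. Call a level \emph{light} if
$\sum_\kappa|c_\kappa|\le4k$. This depends only on the functions $g_\nu$. Since
$\sum_\kappa c_\kappa=0$, Bob can use a level exactly when it is light and its
table decodes.

Fix a matching of $n-k$ \emph{optimal pairs} with total length $\OPT$. Let $N_i$
be the number of them that are \emph{split} at level $i$, meaning that their two
points are in different buckets. An unsplit pair contributes nothing to any
$c_\kappa$, so $\sum_\kappa|c_\kappa|\le2(k+N_i)$. Thus
\begin{equation}\label{eq:light}
N_i\le k\quad\Longrightarrow\quad\text{level $i$ is light}.
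\end{equation}
Call an optimal pair \emph{long} if its length exceeds $D_2$, and \emph{short}
otherwise. A short pair has length $x\le\min(M,D_2)\le r$, so $g_\nu$ separates
it with probability at most $1-p^x\le x\ln(1/p)$. Let $W_\nu$ be the number of
short pairs separated by $g_\nu$. The $W_\nu$ are i.i.d., and
\begin{equation}\label{eq:W}
\E[W_\nu]\le\OPT\ln(1/p),\qquad
N_i\le\#\{\text{long pairs}\}+W_1+\dots+W_{s_i}.
\end{equation}

\paragraph{The probability of failure.}
A light level has at most $4k$ unbalanced keys, which is few enough to peel.

\begin{lemma}\label{lem:stuck}
If at most $4k$ keys are unbalanced, the ideal decoder fails with probability at
most $1/(18k)$.
\end{lemma}

If $\OPT\le D_2$ there are no long pairs, so $\E[N_1]\le\lambda_1\OPT\le k/8$ by
\eqref{eq:W} and \eqref{eq:levels}. By \eqref{eq:light} and Markov's inequality,
level $1$ is light except with probability
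$\frac{k}{8(k+1)}\le\frac18-\frac1{16k}$. Lemmas~\ref{lem:ideal}
and~\ref{lem:stuck} add $\frac1{144k}+\frac1{18k}=\frac1{16k}$. This proves (a).

\paragraph{Matching inside buckets.}
From now on $\OPT\ge D_1$. Let $R_i=2\ln(8n)/(\alpha\lambda_i)$. We need two
facts about the functions $g_\nu$.

\begin{lemma}\label{lem:diam}
With probability at least $31/32$, for all $i$, every bucket at level $i$ has
diameter at most $R_i$.
\end{lemma}

\begin{lemma}\label{lem:split}
With probability at least $31/32$, for all $i$, $N_i\le48\lambda_i\OPT$.
\end{lemma}

Fix functions $g_\nu$ for which both conclusions hold, so that only the cells
and the rounding remain random. If no level is light, Bob reports failure.
Otherwise let $j$ be the highest light level, and let $R=R_j$. By
Lemma~\ref{lem:stuck}, Bob uses level $j$ except with probability $1/(18k)$.

If $j<L$, then level $j+1$ is not light, so $k<N_{j+1}\le144\lambda_j\OPT$. If
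$j=L$, then $k\le16\lambda_j\OPT$ by \eqref{eq:levels}. In both cases
\begin{equation}\label{eq:product}
(k+N_j)R\le192\lambda_j\OPT\cdot R=384\,\alpha^{-1}\ln(8n)\cdot\OPT.
\end{equation}

Start with the optimal pairs that are not split at level $j$. Add further pairs
inside buckets until no bucket has unmatched points of both parties. At most
$k+N_j$ pairs are added, so the total length $\mu$ of this matching satisfies
\begin{equation}\label{eq:mu}
\mu\le\OPT+(k+N_j)R.
\end{equation}
Let $\mu_\kappa$ be the part of $\mu$ in bucket $\kappa$, and let $Z_\kappa$ be
the set of unmatched points there. It has $|c_\kappa|$ points, which are Alice's
if $c_\kappa>0$ and Bob's if $c_\kappa<0$. Let $Z_A$ and $Z_B$ be the sets of
all unmatched points of Alice and of Bob. We show next that the outputs of $T_j$
are close to these points.

\paragraph{Error propagation.}
For a peeled key $\kappa$, let $\hat v_\kappa$ be the $V$ field of the cell it
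is peeled from, at the moment of peeling. Its outputs are samples of
$\rnd(\hat v_\kappa/c_\kappa)$. The following lemma is the path count described
in the introduction.

\begin{lemma}\label{lem:noise}
If at most $4k$ keys are unbalanced, then for every norm $\|\cdot\|_*$ on $\R^d$
the ideal decoder satisfies
\[
\E\sum_{\kappa\text{ peeled}}\|\hat v_\kappa-v_\kappa\|_*
\le q\sum_{\kappa\text{ balanced}}\|v_\kappa\|_*.
\]
\end{lemma}

Because the norm is arbitrary, we can choose one that also pays for the rounding.

\begin{lemma}\label{lem:round}
For every $R>0$ there is a norm $\|\cdot\|_*$ on $\R^d$ such that
\begin{enumerate}
\item[(i)] $\|x\|_*\le3\|x\|$ for all $x\in\Z^d$ with $\|x\|\le R$, and
\item[(ii)] $\E\|\rnd(y)-z\|\le R+\|y-z\|_*$ for all $y\in\R^d$ and $z\in U$.
\end{enumerate}
\end{lemma}

Property (i) applies to the difference of any two points in a bucket. If
$\kappa$ is balanced, $v_\kappa$ is the sum of $a-b$ over its matched pairs, so
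$\|v_\kappa\|_*\le3\mu_\kappa$. If $\kappa$ is unbalanced and $z\in Z_\kappa$,
then
\[
\|v_\kappa-c_\kappa z\|_*
=\Bigl\|\sum_{(a,b)\text{ matched in }\kappa}(a-b)
 +\operatorname{sign}(c_\kappa)\sum_{z'\in Z_\kappa}(z'-z)\Bigr\|_*
\le3\mu_\kappa+3|c_\kappa|R.
\]
For each peeled $\kappa$, pair its outputs with the points of $Z_\kappa$ in a
fixed order. By (ii), the expected length of one such pair, over the rounding,
is at most
\[
R+\frac{\|\hat v_\kappa-c_\kappa z\|_*}{|c_\kappa|}
\le4R+\frac{3\mu_\kappa+\|\hat v_\kappa-v_\kappa\|_*}{|c_\kappa|}.
\]
Let $\Phi$ be the total length of these pairs. There are at most $4k$ of them,
so Lemma~\ref{lem:noise} gives
\begin{equation}\label{eq:phi}
\E[\Phi]\le16kR+3\sum_{\kappa\text{ unbalanced}}\mu_\kappa
 +3q\sum_{\kappa\text{ balanced}}\mu_\kappa\le16kR+3q\mu.
\end{equation}

\paragraph{The approximation bound.}
Suppose $T_j$ decodes, so that $\EMD(X_A,Z_A)+\EMD(X_B,Z_B)\le\Phi$. By the
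triangle inequality, a point common to two sets can be matched to itself at no
loss, so common points do not affect $\EMD$. Together with the choice of $Y_B$,
this gives
\[
\EMD(S_B\setminus Z_B,S_B\setminus Y_B)=\EMD(Y_B,Z_B)
\le\EMD(Y_B,X_B)+\EMD(X_B,Z_B)\le2\,\EMD(X_B,Z_B).
\]
Therefore
\begin{align*}
\EMD(S_A,S_B')&\le\EMD(Z_A,X_A)+\EMD(S_A\setminus Z_A,S_B\setminus Z_B)
 +\EMD(S_B\setminus Z_B,S_B\setminus Y_B)\\
&\le\mu+2\Phi.
\end{align*}
By \eqref{eq:phi} and Markov's inequality, $\Phi\le16(16kR+3q\mu)$ except with
probability $1/16$. In that case \eqref{eq:product} and \eqref{eq:mu} give
\eqref{eq:goal}. The exceptional events of Lemmas~\ref{lem:ideal},
\ref{lem:stuck}, \ref{lem:diam}, \ref{lem:split} and of this last step have
total probability at most
\[
\frac1{144k}+\frac1{18k}+\frac1{32}+\frac1{32}+\frac1{16}\le\frac3{16}.
\]
This proves (b). When (a) applies as well, the probability that \eqref{eq:goal}
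is violated given that no failure is reported is at most $(3/16)/(7/8)<1/4$.
This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion}

The guarantee of the Mitzenmacher--Morgan protocol follows from first moment
estimates and one maximal inequality. The factor $\log n$ enters at a single
place, the union bound in Lemma~\ref{lem:diam}, so that is the step to sharpen
for a better approximation. Lemma~\ref{lem:noise} uses nothing about the
geometry or the peeling order, and applies to values from any normed space.

\appendix

\section{Missing Proofs for Locality Sensitive Hashing}\label{app:buckets}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
For points $x,y\in S_A\cup S_B$, consider the first level $i$, if any, with
$\|x-y\|>R_i$. They share a bucket there with probability at most
$e^{-\alpha\lambda_iR_i}=1/(64n^2)$. If they do not, they share none at later
levels either. Take a union bound over the fewer than $2n^2$ pairs.
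\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By \eqref{eq:levels}, the number of long pairs is at most
$\OPT/D_2\le16\lambda_i\OPT$. Put $w=\OPT\ln(1/p)>0$. By \eqref{eq:W} it is
enough to show that, with probability at least $31/32$, we have
$W_1+\dots+W_s\le32ws$ for all $s\le s_L$.

Extend the $W_\nu$ to an infinite i.i.d.\ sequence. Call an index $\nu$
\emph{heavy} if it is the left end of an interval of at most $s_L$ indices on
which the sequence has average greater than $32w$. All indices are heavy with
the same probability $\theta$, and we must show $\theta\le1/32$. Scan
$1,\dots,J$ from the left, and at each heavy index not yet covered select such
an interval. The selected intervals are disjoint, lie in $[1,J+s_L]$, and cover
the heavy indices up to $J$. Hence
\[
32w\cdot\#\{\text{heavy }\nu\le J\}\le W_1+\dots+W_{J+s_L}.
\]
Taking expectations gives $32\theta J\le J+s_L$. Now let $J\to\infty$.
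\end{proof}

\section{Missing Proofs for RIBLTs}\label{app:tables}

\begin{proof}[Proof of Lemma~\ref{lem:ideal}]
The function $h$ merges two buckets of some level with probability at most
$2n^2L2^{-\beta}$. If it does not, the buckets of each level receive independent
uniform cells, as in the ideal protocol. Fix the keys and their cells. The run
of the ideal decoder does not depend on $\sigma$, and it produces $O(n)$ cell
states per table. The real decoder treats a state with at most one unpeeled
unbalanced key correctly. A state with two or more looks peelable or empty only
if $\sum_\kappa c_\kappa\sigma(\kappa)$, summed over those keys, equals
$C\sigma(K/C)$ or $0$ respectively. Both are nontrivial linear equations in the
checksums, the first because one of the keys differs from $K/C$. So each holds
with probability at most $2^{-\beta}$. The total error is $O(n^2L2^{-\beta})$,
which is at most $1/(144n)\le1/(144k)$ for a suitable $\beta$.
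\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}]
If the decoder gets stuck, some $l\ge2$ unbalanced keys remain, and in every
subtable each of them shares its cell with another of them. Fix $l$ keys and one
subtable in which this happens. Repeat the following $\lceil l/2\rceil$ times:
take the first key not yet written down, and write it down with a key that
shares its cell. At most $(l-1)^{\lceil l/2\rceil}$ lists can result. Every
collision in a list involves a new key, so a given list occurs with probability
at most $(4qk)^{-\lceil l/2\rceil}$.

Put $m=4k$. The $q\ge3$ subtables are independent, so the probability of getting
stuck is at most
\[
\sum_{l=2}^m\binom ml\left(\frac{l-1}{3m}\right)^{3l/2}
\le\sum_{l=2}^m\frac{(l-1)^l}{3^l\,l!}\left(\frac{l-1}{3m}\right)^{l/2}.
\]
Since $(l-1)^l\le l^l/e$ and $l!\ge e(l/e)^l$, the first factor on the right is
at most $e^{l-2}/3^l\le1/9$. The second is at most $3^{-l/2}(l-1)/m$. Finally,
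$\sum_{l\ge2}(l-1)3^{-l/2}=(\sqrt3-1)^{-2}<2$, so the total is at most
$2/(9m)=1/(18k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Set $\hat v_\kappa=0$ for balanced keys, and write
$\varepsilon_\kappa=\hat v_\kappa-v_\kappa$ for every balanced or peeled key.
Let $\gamma(\kappa)$ be the cell from which $\kappa$ is peeled. At that moment
every other key $\kappa'$ hashed to $\gamma(\kappa)$ is balanced or already
peeled, and contributes $v_{\kappa'}-\hat v_{\kappa'}$ to the $V$ field. Thus
\[
\varepsilon_\kappa
=-\sum_{\kappa'\neq\kappa\text{ hashed to }\gamma(\kappa)}\varepsilon_{\kappa'}.
\]
Define a \emph{path} of length $l\ge1$ to be a sequence
$\kappa_0,\dots,\kappa_l$ in which $\kappa_0$ is balanced,
$\kappa_1,\dots,\kappa_l$ are peeled in this order, and each $\kappa_{i-1}$ is
hashed to $\gamma(\kappa_i)$. Unrolling the recurrence gives
\[
\sum_{\kappa\text{ peeled}}\|\varepsilon_\kappa\|_*
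\le\sum_{\kappa_0\text{ balanced}}\|v_{\kappa_0}\|_*\cdot
\#\{\text{paths starting at }\kappa_0\}.
\]

Given a path, let $\tau_i$ be the subtable containing $\gamma(\kappa_i)$. For
$1\le i<l$, both $\gamma(\kappa_i)$ and $\gamma(\kappa_{i+1})$ are cells of
$\kappa_i$. They are different cells, because $\kappa_{i+1}$ was still unpeeled
when $\kappa_i$ was peeled and so is not hashed to $\gamma(\kappa_i)$. Hence
$\tau_i\ne\tau_{i+1}$.

A path from $\kappa_0$ thus specifies distinct unbalanced keys
$\kappa_1,\dots,\kappa_l$ and subtables $\tau_1,\dots,\tau_l$, no two consecutive
ones equal, such that $\kappa_i$ collides with $\kappa_{i-1}$ in subtable
$\tau_i$. There are at most $(4k)^lq(q-1)^{l-1}$ choices of the keys and
subtables. For each choice, revealing the cells of one key at a time shows that
all $l$ collisions occur with probability $(4qk)^{-l}$. The expected number of
paths from $\kappa_0$ is therefore at most
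\[
\sum_{l\ge1}\frac{(4k)^lq(q-1)^{l-1}}{(4qk)^l}
=\sum_{l\ge1}\Bigl(1-\frac1q\Bigr)^{l-1}=q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $u<\infty$ take $\|x\|_*=\|x\|+2R^{1-u}\|x\|_1$. An integer vector with
$\|x\|\le R$ has $\|x\|_1\le\|x\|^u\le R^{u-1}\|x\|$, which gives (i).

For (ii), clipping moves no coordinate of $y$ away from $z$, so we may assume
$y\in[0,\Delta]^d$. Let $\xi=\rnd(y)-y$. If $y_i$ has fractional part $\phi$,
then $\E|\xi_i|=2\phi(1-\phi)\le2|y_i-z_i|$, because $z_i$ is an integer. So
$\E\|\xi\|_1\le2\|y-z\|_1$. Since every $|\xi_i|\le1$, either $\|\xi\|\le R$ or
$\|\xi\|\le R^{1-u}\|\xi\|^u\le R^{1-u}\|\xi\|_1$. Hence
$\E\|\xi\|\le R+2R^{1-u}\|y-z\|_1$, and adding $\|y-z\|$ gives (ii).

For $u=\infty$ and $R\ge1$, we have $\|\xi\|\le R$, so $\|\cdot\|_*=\|\cdot\|$
works. For $u=\infty$ and $R<1$, (i) concerns only $x=0$, and
$\|x\|_*=\|x\|+2\|x\|_1$ satisfies (ii) because $\|\xi\|\le\|\xi\|_1$.
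\end{proof}

\end{document}
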